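\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\uh}{\mathrm{uh}}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
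\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}

\title[Hirzebruch's problem at the characteristic]{Universal homeomorphisms and Hirzebruch's problem at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which numerical invariants of smooth projective varieties in characteristic $p$ are topological. A rational linear combination of Betti numbers, Hodge numbers, de Rham numbers, crystalline torsion multiplicities and Chern numbers is either a combination of Betti numbers, or is unbounded on a single universal homeomorphism class. In dimension $n\geq 2$ and modulo a prime $\ell>n+1$, the Hodge and Chern numbers contain a further topological invariant exactly when $\ell$ divides $p-1$. Both results are unconditional. Assuming weak resolution of singularities, we deduce the rational image of the Nicaise--Sebag ideal under the realization homomorphisms of Annala--Satriano--Sundbo.
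\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hodge numbers and Chern numbers are defined using the algebraic structure of a variety, but some of their linear combinations depend only on its topology. In 1954, Hirzebruch asked which ones \cite[Problem~31]{hirzebruch}. For complex projective varieties, the answer was found by Kotschick \cite{kotschick} and Kotschick--Schreieder \cite{KS}: the oriented homeomorphism invariants are the combinations of Betti numbers and Pontryagin numbers.

In characteristic $p>0$, the natural counterpart of a homeomorphism is a universal homeomorphism. Such a morphism preserves the \'etale site, and hence the Betti numbers. The question of what else it preserves matters for motivic integration. In mixed characteristic, that theory takes values in a ring built from the \emph{modified Grothendieck ring} $K_0(\Var_k)/I^\uh$ of Nicaise and Sebag \cite{NS}, in which universally homeomorphic varieties are identified. Assuming a weak form of resolution of singularities, Annala, Satriano and Sundbo \cite{ASS} recently extended Hodge numbers, de Rham numbers and crystalline cohomology to $K_0(\Var_k)$. They also exhibited a universal homeomorphism of surfaces that changes $\chi(\Oc)$, and concluded that $I^\uh\neq0$.

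Here we pass from this example to a complete classification, which solves Hirzebruch's problem in every positive characteristic and every dimension. Let $k$ be an algebraically closed field of characteristic $p$, and let $W=W(k)$. By an \emph{$n$-fold} we mean a connected smooth projective $k$-variety of dimension $n$. Two $n$-folds are \emph{homeomorphic} if they are joined by a chain of $k$-morphisms between $n$-folds that are universal homeomorphisms. Write
\[
\Hr^i_\crys(X/W)\cong W^{b_i}\oplus\bigoplus_{r\geq1}(W/p^r)^{t_{i,r}}.
\]
A \emph{numerical invariant} of $n$-folds is a rational linear combination of the Betti numbers $b_i$, the torsion multiplicities $t_{i,r}$, the Hodge numbers $h^{i,j}=\dim\Hr^j(X,\Omega^i)$, and the Chern numbers. Infinitely many $t_{i,r}$ may occur in it. In particular, de Rham numbers and lengths of crystalline torsion are numerical invariants.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:A}
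For a numerical invariant $\phi$ of $n$-folds, the following are equivalent.
\begin{enumerate}
\item $\phi$ is invariant under universal homeomorphisms.
\item $\phi$ is bounded on each homeomorphism class of $n$-folds.
\item $\phi$ agrees on all $n$-folds with a linear combination of Betti numbers.
\end{enumerate}
\end{introtheorem}

Thus the signature and the Pontryagin numbers are no longer topological, and the only topologically bounded Chern numbers are the multiples of $c_n$. Congruences behave differently, and they depend on $p$.

\begin{introtheorem}[Theorem~\ref{thm:main} and Proposition~\ref{prop:c1}]\label{thm:B}
Let $n\geq2$ and let $\ell>n+1$ be a prime. The following are equivalent.
\begin{enumerate}
\item Some $\Fb_\ell$-linear combination of Betti, Hodge and Chern numbers of $n$-folds is invariant under universal homeomorphisms, and does not agree with a combination of Betti numbers.
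\item The prime $\ell$ divides $p-1$.
\end{enumerate}
When they hold, $c_1^n$ is such an invariant.
\end{introtheorem}

Our application measures how much is lost in the modified Grothendieck ring: rationally, the realizations of \cite{ASS} retain nothing beyond virtual Betti numbers.

\begin{introtheorem}[Section~\ref{sect:K0}]\label{thm:C}
Suppose that every $k$-variety admits a projective birational morphism from a smooth variety. A class $z\in K_0(\Var_k)$ has a nonzero multiple whose Hodge, de Rham and crystalline realizations are those of an element of $I^\uh$ if and only if the virtual Poincar\'e polynomial of $z$ vanishes.
\end{introtheorem}

A formalized proof of resolution in positive characteristic has recently been announced; see the discussions in \cite{PS,zhang}. Granting it, the hypothesis of Theorem~\ref{thm:C} always holds. Theorems~\ref{thm:A} and~\ref{thm:B} do not use it.

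The main work is to construct enough homeomorphic varieties that are smooth. We show that $h^{0,1}$, $h^{1,0}$ and all the $t_{2,r}$ can be varied independently using surfaces homeomorphic to $\Pb^1\times E$, for elliptic curves $E$. These are elliptic surfaces of a kind studied by Katsura--Ueno \cite{KU}, Brion \cite{brion} and Fong--Maccan \cite{FM}. The failure of Hodge-to-de Rham degeneration that we exploit is related to the computation for $B\alpha_p$ by Antieau--Bhatt--Mathew \cite{ABM}. The reduction to a few generators follows the ring-theoretic method of \cite{kotschick,KS}. In characteristic $p$, van Dobben de Bruyn \cite{vDdB} used this method to find the linear relations and the birational invariants among Hodge and de Rham numbers.

We leave two matters open. For $\ell\mid p-1$ we do not determine all invariants modulo $\ell$. We also make no progress on the harder question suggested by the other application in \cite{ASS}, namely whether $K$-equivalent varieties have equal classes in the uncompleted Grothendieck ring.

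\subsection{Declaration of AI use}
This article, including its proofs, was produced by an AI system.

\section{Background on numerical invariants}

For an $n$-fold $X$, we put
\[
P(X)=\sum_i b_it^i,\qquad T_r(X)=\sum_i t_{i,r}t^i,\qquad \Hod(X)=\sum_{i,j}h^{i,j}x^iy^j.
\]

\begin{rec}[Crystalline cohomology]\label{rec:crys}
We use the following standard facts \cite{berthelot,gros,illusie,KM}.
\begin{enumerate}
\item The $b_i$ are the $\ell$-adic Betti numbers, so they are homeomorphism invariants.
\item The groups $\Hr^0_\crys$ and $\Hr^1_\crys$ are torsion free. Poincar\'e duality gives $b_i=b_{2n-i}$ and $t_{i,r}=t_{2n+1-i,r}$.
\item With $W_r=W/p^r$, we have $R\Gamma_\crys(X/W_r)\simeq R\Gamma_\crys(X/W)\otimes^L_WW_r$. This complex is also the hypercohomology of $W_r\Omega^\bullet_X$. In particular,
\[
h^i_\dR=b_i+\sum_r(t_{i,r}+t_{i+1,r}).
\]
\item By the K\"unneth formula, the numbers $b_i,t_{i,r}$ of $X\times Y$ are bilinear in those of $X$ and $Y$. The polynomial $P$ is multiplicative. If $Y$ has no crystalline torsion, then $T_r(X\times Y)=T_r(X)P(Y)$.
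\item A finite morphism $f$ of $n$-folds has a pushforward on integral crystalline cohomology, with $f_*f^*=\deg f$.
\end{enumerate}
\end{rec}

\begin{rec}[Hodge and Chern numbers]\label{rec:hodge}
The polynomial $\Hod$ is multiplicative, and it satisfies
\[
h^{i,j}=h^{n-i,n-j},\qquad \Hod(0,0)=b_0,\qquad \Hod(-1,-1)=P(-1)=c_n.
\]
By Riemann--Roch, $\Hod(x,-1)$ is a universal linear combination of Chern numbers with coefficients in $\Zb[1/(n+1)!][x]$. The Chern numbers of a product are bilinear in those of the factors. The projectivization of a vector bundle of rank $m+1$ on $X$ has the same $P$, $T_r$ and $\Hod$ as $X\times\Pb^m$.
\end{rec}

We will treat Theorems~\ref{thm:A} and~\ref{thm:B} together. Theorem~\ref{thm:A} is clear for $n\leq1$, so we fix $n\geq2$.

\begin{defn}\label{def:settings}
We work over a field $\Lambda$, in one of two settings.
\begin{itemize}
\item In the \emph{rational setting}, $\Lambda=\Qb$. A function is \emph{admissible} if it is a numerical invariant that is bounded on each homeomorphism class.
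\item In the \emph{modular setting}, $\Lambda=\Fb_\ell$ with $\ell>n+1$ and $\ell\nmid p-1$. A function is \emph{admissible} if it is a $\Lambda$-linear combination of Betti, Hodge and Chern numbers that is constant on each homeomorphism class. In this setting, all mention of $t_{i,r}$ and $T_r$ is to be ignored.
\end{itemize}
A \emph{virtual $m$-fold} is a formal $\Lambda$-linear combination of $m$-folds. Invariants are extended linearly to virtual varieties, and products bilinearly.
\end{defn}

If $\phi$ is admissible on $n$-folds and $Y$ is a virtual $(n-m)$-fold, then $\phi(-\times Y)$ is admissible on $m$-folds, by the product formulas above.

\section{Homeomorphic surfaces and their invariants}

Here we construct four families of surfaces, and use them to settle the case of dimension two.

\subsection{Ordinary elliptic fibres}

\begin{prop}\label{prop:ordinary}
Let $E$ be an ordinary elliptic curve, let $r,N\geq1$, and put $q=p^r$. There is a surface $S$ homeomorphic to $\Pb^1\times E$ with
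\[
\chi(\Oc_S)=0,\qquad h^{0,1}=1,\qquad h^{1,0}=qN-1,\qquad \Hr^2_\crys(S/W)_{\mathrm{tors}}\cong W_r^{\,qN-2}.
\]
\end{prop}

\begin{proof}
Choose $\Mc\in\Pic(E)$ of exact order $q$ and a trivializing section $u$ of $\Mc^q$. Local representatives of $u$ differ by $q$th powers, so $d\log u$ is a global form on $E$. If it were zero, the $p$th roots of these representatives would trivialize $\Mc^{q/p}$. Hence it vanishes nowhere.

Let $g=l_1\cdots l_{qN}$ be a product of pairwise nonproportional linear forms on $\Pb^1$. On $B=\Pb^1\times E$, consider $\Ac=\Oc(N)\boxtimes\Mc$ and the section $s=g\boxtimes u$ of $\Ac^q$. The section $ds=u\,dg+g\,du$ of $\Omega_B\otimes\Ac^q$ vanishes nowhere. Therefore the cyclic cover
\[
\rho\colon S=\{z^q=s\}\to B
\]
is a smooth surface. The map $\rho$ is a universal homeomorphism, and $\rho_*\Oc_S=\bigoplus_{i=0}^{q-1}\Ac^{-i}$. For $0<i<q$ the bundle $\Mc^{-i}$ has no cohomology, so $\Hr^*(S,\Oc)=\Hr^*(E,\Oc)$. This gives the first two formulas.

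The cokernel of $ds\colon\Ac^{-q}\to\Omega_B$ is $\omega_B\otimes\Ac^q$. The conormal sequence thus gives
\[
0\to\rho^*\big(\Oc(qN-2)\boxtimes\Oc_E\big)\to\Omega_S\to\rho^*\Ac^{-1}\to0.
\]
The last term has no sections, and the sections of the first form a space of dimension $qN-1$. This computes $h^{1,0}$.

We next show that $\Hr^1_\crys(S/W_r)\to\Hr^1_\dR(S)$ is surjective. Locally on $S$, the function $l_i/l_1$ is the product of a unit $v$ and the $q$th power of a rational function. As $S$ is normal, $v$ is unique up to the $q$th power of a unit. The forms $d\log[v]$ therefore glue to a closed section of $W_r\Omega^1_S$ lifting $d\log(l_i/l_1)$. Since $ds$ is generically not pulled back from $\Pb^1$, the map $S\to\Pb^1$ is separable. So the forms $d\log(l_i/l_1)$, for $i>1$, remain linearly independent on $S$, and they are a basis of $\Hr^0(S,\Omega^1)$. Moreover, classes pulled back from $\Hr^1_\crys(E/W_r)$ surject onto $\Hr^1(S,\Oc)$. This proves surjectivity, and shows that $h^1_\dR(S)=qN$.

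Since $b_1(S)=2$, the torsion of $\Hr^2_\crys(S/W)$ has $qN-2$ cyclic summands. The class in $\Hr^1_\dR$ contributed by a summand $W/p^a$ lifts to $W_r$ only if $a\geq r$. So all summands have length at least $r$.

Finally, the iterated Frobenius $B^{(1/q)}\to B$, of degree $q^2$, factors through a morphism $B^{(1/q)}\to S$ of degree $q$. Its source has no crystalline torsion. By Recollection~\ref{rec:crys}(5), the torsion of $\Hr^2_\crys(S/W)$ is killed by $q$.
\end{proof}

\subsection{Supersingular elliptic fibres}

Let $E$ be a supersingular elliptic curve, $G\subset E$ an infinitesimal subgroup scheme, and $\tau$ a $G$-torsor over $K=k(x)$. The quotient $C=(\tau\times E)/G$ by the diagonal action is a torsor under $E_K$. We denote its minimal regular model by
\[
f\colon S(\tau)\to\Pb^1.
\]
This is a smooth projective surface, and it is an $E$-torsor over any open subset of $\Pb^1$ to which $\tau$ extends. A rational map from a smooth variety to an abelian variety is a morphism, so $C\to E/G$ extends to $\pi\colon S(\tau)\to E/G$.

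For any surface, put $\epsilon=h^1_\dR-h^{1,0}$.

\begin{lem}\label{lem:model}
The surface $S=S(\tau)$ has the following properties.
\begin{enumerate}
\item The map $(f,\pi)\colon S\to\Pb^1\times E/G$ is a universal homeomorphism, and $\chi(\Oc_S)=0$.
\item The action of $E$ on $C$ extends to $S$.
\item The number $\epsilon(S)$ is the rank of $\Hr^1_\dR(S)\to\Hr^1(S,\Oc)$.
\end{enumerate}
\end{lem}

\begin{proof}
By minimality, the abstract group $E(k)$ acts on $S$ over $\Pb^1$. It is divisible, so it preserves every component of every fibre. As $\pi$ is equivariant, it contracts none of them. Thus $(f,\pi)$ is finite. It is generically purely inseparable and has normal target, so it is a universal homeomorphism. In particular $c_2(S)=0$. A relatively minimal elliptic surface has $c_1^2=0$, so Noether's formula gives (1).

The rational action map $E\times S\dashrightarrow S$ becomes a morphism after composing with the finite map $(f,\pi)$. Its source is normal, so it is a morphism. This is (2).

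For (3), it suffices to show that every global $1$-form $\omega$ is closed. Let $\delta\neq0$ be the vector field generating the action. An elliptic curve has no nontrivial linear representations, so $L_\delta\omega=0$. The function $\iota_\delta\omega$ is constant. Cartan's formula gives $\iota_\delta d\omega=0$, and on a surface this forces $d\omega=0$.
\end{proof}

Fix distinct points $a_1,\dots,a_N\in k$. We will use the identification
\[
\Hr^1(S,\Oc)=\Hr^0(\Pb^1,R^1f_*\Oc_S)
\]
given by the Leray spectral sequence.

\begin{prop}\label{prop:alpha}
Let $G=\ker(F\colon E\to E^{(p)})\cong\alpha_p$, and let $\tau$ be the torsor
\[
w^p=\sum_{i=1}^N\frac1{x-a_i}.
\]
Then $S=S(\tau)$ satisfies $h^{0,1}=N$ and $0\leq\epsilon\leq1$.
\end{prop}

\begin{proof}
Write $E'=E/G=E^{(p)}$, and let $D_i$ be the reduced fibre over $a_i$. Decompose $R^1f_*\Oc_S=\Lc\oplus\Tc$, with $\Lc$ a line bundle and $\Tc$ torsion. The sheaf $\Tc$ is supported at the $a_i$.

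Suppose first that $N=1$. Then $S=(\Pb^1\times E)/\alpha_p$, where $\alpha_p$ translates the coordinate $w$. Indeed, this quotient is a $\Pb^1$-bundle over $E'$, so it is a regular model without $(-1)$-curves. The fibre of $f$ over $a_1$ is $pD_1$, where $D_1$ is the section $w=\infty$ of $\pi$. Thus $\Hr^1(S,\Oc)=\pi^*\Hr^1(E',\Oc)$ is one-dimensional, and it maps isomorphically to $\Hr^1(D_1,\Oc)$. On a general fibre of $f$, the map $\pi$ is Frobenius up to translation. Frobenius kills $\Hr^1(E',\Oc)$ because $E$ is supersingular. It follows that $\Tc$ has length one and maps isomorphically to $\Hr^1(D_1,\Oc)$.

Now let $N$ be arbitrary. Over the completed local ring at $a_i$, the torsor $\tau$ differs from $w^p=1/(x-a_i)$ by a torsor that extends over the closed point. The $E$-torsor induced by the latter is trivial, by Hensel's lemma. Minimal regular models commute with completion \cite[\S 9.3]{liu}, so the computation for $N=1$ applies at each $a_i$.

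Hence $\Tc$ has length $N$, and $\chi(\Oc_S)=0$ gives $\deg\Lc=-N$. We conclude that restriction is an isomorphism
\begin{equation}\label{eq:restriction}
\Hr^1(S,\Oc)\xrightarrow{\ \sim\ }\bigoplus_{i=1}^N\Hr^1(D_i,\Oc).
\end{equation}
So $h^{0,1}=N$. Also, $\pi$ has degree $p$ on the fibre $pD_i$, so it identifies $D_i$ with $E'$. Under this identification, the orbit map $E\to D_i$ of the origin is $F$.

Let $\xi\in\Hr^1_\dR(S)$. Applying the K\"unneth formula to the action map shows that the pullback of $\xi$ along an orbit map $E\to S$ is independent of the orbit. Thus $F^*(\xi|_{D_i})$ is independent of $i$. By the Cartier isomorphism, the kernel of $F^*\colon\Hr^1_\dR(E')\to\Hr^1_\dR(E)$ is $\Hr^0(E',\Omega^1)$. The image of $\xi$ under \eqref{eq:restriction} therefore lies in the diagonal, and Lemma~\ref{lem:model}(3) applies.
\end{proof}

To make $\epsilon$ large, we need classes in $\Hr^1(S,\Oc)$ that do lift to de Rham cohomology. For this we take $G=E[p]=\ker F^2$, which fits in an exact sequence
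\[
0\to\alpha_p\to E[p]\xrightarrow{\ \psi\ }\alpha_p\to0.
\]
We identify $E\to E/G$ with $[p]\colon E\to E$, and denote this $G$-torsor by $U$. For a $G$-torsor $Q$ on a scheme $Z$, let $\eta(Q)\in\Hr^1(Z,\Oc)$ be the image of $\psi_*Q\in\Hr^1(Z,\alpha_p)$.

\begin{lem}\label{lem:lift}
If $Z$ is smooth and projective, then $\eta(Q)$ lifts to $\Hr^1_\dR(Z)$.
\end{lem}

\begin{proof}
Let $V=(Q\times E)/G$, with projections $g\colon V\to Z$ and $h\colon V\to E$. Then $g$ is an $E$-torsor and $g^*Q\cong h^*U$. Choose $\xi\in\Hr^1_\dR(E)$ lifting $\eta(U)$. The Leray spectral sequence for de Rham cohomology \cite[\S 3]{katz} gives an exact sequence
\[
0\to\Hr^1_\dR(Z)\xrightarrow{\ g^*\ }\Hr^1_\dR(V)\to\Hr^0\big(Z,\Hc^1_\dR(V/Z)\big).
\]
The sheaf $\Hc^1_\dR(V/Z)$ is a vector bundle compatible with base change. On each closed fibre of $g$, the map $h$ is $[p]$ up to translation, so it kills $\xi$. Hence $h^*\xi=g^*\theta$ for some $\theta$. The image of $\theta$ in $\Hr^1(Z,\Oc)$ and the class $\eta(Q)$ have the same pullback to $V$. They are equal because $g_*\Oc_V=\Oc_Z$.
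\end{proof}

\begin{prop}\label{prop:Ep}
For every $N\geq1$ there is an $E[p]$-torsor $\tau$ over $K$ such that $\epsilon(S(\tau))\geq N$.
\end{prop}

\begin{proof}
The group $\Hr^2(-,\alpha_p)$ vanishes on affine schemes. So there is a $G$-torsor $\tau_i$ on $\Pb^1\setminus\{a_i\}$ such that $\psi_*\tau_i$ is $w^p=1/(x-a_i)$. Put $\tau=\sum_i\tau_i$ and $S=S(\tau)$. On the generic fibre we have $f^*\tau\cong\pi^*U$. Consider the torsors
\[
f^*\tau_i\ \text{ on }S\setminus f^{-1}(a_i),\qquad
\pi^*U-\sum_{j\neq i}f^*\tau_j\ \text{ on }S\setminus\bigcup_{j\neq i}f^{-1}(a_j).
\]
They are generically isomorphic. On a normal scheme, a generic isomorphism of torsors under a finite group scheme extends everywhere. Hence they glue to a $G$-torsor $Q_i$ on $S$.

The torsor $\psi_*Q_i$ is nontrivial, because $K$ is algebraically closed in $k(S)$ and so $1/(x-a_i)$ is not a $p$th power there. The map $\Hr^1(S,\alpha_p)\to\Hr^1(S,\Oc)$ is injective, since Frobenius is surjective on $\Hr^0(S,\Oc)=k$. Thus $\eta(Q_i)\neq0$.

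Away from $f^{-1}(a_i)$, the class $\eta(Q_i)$ is pulled back from an affine curve, so it vanishes there. The $\eta(Q_i)$ are therefore nonzero sections of $R^1f_*\Oc_S$ with disjoint supports, and so are linearly independent. We conclude by Lemmas~\ref{lem:lift} and~\ref{lem:model}(3).
\end{proof}

\subsection{Smooth families of curves}

The last family consists of Frobenius pullbacks of a smooth family of curves, as in \cite[\S 5]{ASS}. To control the primes that occur, we use the classical construction of Kodaira and Atiyah \cite{atiyah}.

\begin{prop}\label{prop:kodaira}
There are homeomorphic surfaces $X_q$, indexed by $q=1,p,p^2,\dots$, and a positive integer $m$ with no prime factors other than $2$ and $3$, such that
\[
\chi(\Oc_{X_q})-\chi(\Oc_{X_1})=(q-1)m.
\]
\end{prop}

\begin{proof}
Choose $d\in\{2,3\}$ different from $p$. Let $C$ be a connected cyclic \'etale cover of degree $d$ of a curve of genus two. It has genus $g=d+1$ and an automorphism $\sigma$ without fixed points. Let $u\colon B\to C$ be the pullback of multiplication by $d$ on the Jacobian of $C$. This is a connected \'etale cover of degree $d^{2g}$.

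The graphs $\Gamma,\Gamma'\subset B\times C$ of $u$ and $\sigma u$ are disjoint. Consider the decomposition
\[
\Pic(B\times C)=\Pic(B)\oplus\Pic(C)\oplus\mathrm{Hom}(J_B,J_C).
\]
The first two components of $\Gamma-\Gamma'$ have degree zero. The third is $(1-\sigma_*)u_*$, and $u_*$ is divisible by $d$. Hence $\Oc(\Gamma-\Gamma')$ is a $d$th power. We obtain a cyclic cover $X_1\to B\times C$ of degree $d$, totally ramified along $\Gamma\cup\Gamma'$. The map $X_1\to B$ is smooth with connected fibres.

Put $\kappa=K_C\cdot\Gamma=-\Gamma^2=2d^{2g+1}$; the same equalities hold for $\Gamma'$. Then
\[
K_{X_1/B}^2=d\Big(K_C+\tfrac{d-1}{d}(\Gamma+\Gamma')\Big)^2=\frac{2\kappa(d^2-1)}{d}=4d^{2g}(d^2-1).
\]
Let $X_q$ be the pullback of $X_1$ along the Frobenius $B^{(1/q)}\to B$. This multiplies the square of the relative canonical class by $q$, and leaves the genera of the base and fibre unchanged. So $c_2$ is unchanged, and $c_1^2$ increases by $(q-1)K^2_{X_1/B}$. Noether's formula gives the claim with $m=d^{2g}(d^2-1)/3$.
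\end{proof}

\subsection{Admissible invariants of surfaces}

By Recollections~\ref{rec:crys} and~\ref{rec:hodge} and Noether's formula, every linear combination of our invariants of surfaces can be written as
\begin{equation}\label{eq:normal}
\phi=\mu_0b_0+\mu_1b_1+\mu_2b_2+\alpha h^{0,1}+\beta h^{1,0}+\gamma\chi(\Oc)+\sum_r\lambda_rt_{2,r}.
\end{equation}

\begin{prop}\label{prop:surfaces}
If the function \eqref{eq:normal} is admissible, then $\alpha,\beta,\gamma$ and all $\lambda_r$ vanish.
\end{prop}

\begin{proof}
For the surface $S$ of Proposition~\ref{prop:ordinary}, we have
\begin{equation}\label{eq:difference}
\phi(S)-\phi(\Pb^1\times E)=(p^rN-2)(\beta+\lambda_r).
\end{equation}

In the rational setting, letting $N$ grow gives $\lambda_r=-\beta$ for all $r$. Since $h^1_\dR=b_1+\sum_rt_{2,r}$, it follows that $\phi$ differs from
\[
\alpha h^{0,1}-\beta\epsilon+\gamma\chi(\Oc)
\]
by a combination of Betti numbers. For fixed $E$ and $G$, the surfaces $S(\tau)$ lie in one homeomorphism class and have $\chi(\Oc)=0$. Proposition~\ref{prop:alpha} therefore gives $\alpha=0$. Then Proposition~\ref{prop:Ep} gives $\beta=0$, and Proposition~\ref{prop:kodaira} gives $\gamma=0$.

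In the modular setting there are no $\lambda_r$, and $6(p-1)$ is invertible. Taking $r=1$ and $N=2$ in \eqref{eq:difference} gives $\beta=0$. Comparing $N=1$ with $N=2$ in Proposition~\ref{prop:alpha} gives $\alpha=0$. Comparing $X_1$ with $X_p$ gives $\gamma=0$.
\end{proof}

\begin{cor}\label{cor:independent}
The numbers $b_0,b_1,b_2,h^{0,1},h^{1,0},\chi(\Oc)$ and $t_{2,r}$ of a virtual surface can be prescribed arbitrarily in $\Lambda$, provided that only finitely many are nonzero.
\end{cor}

\begin{proof}
Otherwise some nontrivial expression \eqref{eq:normal} vanishes on all surfaces. It is then admissible, so it involves only Betti numbers. But $b_0,b_1,b_2$ are linearly independent on $\Pb^1\times\Pb^1$, $\Pb^1\times E$ and $E\times E$.
\end{proof}

\section{Topological invariants in arbitrary dimension}

Here we prove Theorems~\ref{thm:A} and~\ref{thm:B}. We first show that the surfaces above, together with certain projective bundles, generate everything that the Betti numbers do not see.

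\subsection{Generators}

Let $\Hc_m\subset\Lambda[x,y]$ be the space of polynomials with $(xy)^mH(x^{-1},y^{-1})=H(x,y)$. Then $\Hc=\bigoplus_m\Hc_m$ is a graded ring. Let $\Jc\subset\Hc$ be the graded ideal defined by $H(0,0)=H(-1,-1)=0$. Part (3) of the next lemma is known, even integrally \cite{vDdB}.

\begin{lem}\label{lem:hodge}\
\begin{enumerate}
\item Every element of $\Jc_2$ is the Hodge polynomial of a virtual surface with $P=0$ and all $T_r=0$.
\item The ideal $\Jc$ is generated by $\Jc_2$.
\item Every element of $\Hc_m$ is the Hodge polynomial of a virtual $m$-fold.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $\Jc_2$ is determined by its coefficients of $x$, $y$ and $y^2$. So (1) follows from Corollary~\ref{cor:independent}.

The polynomials $(1+x)^{m-i}(1-x)^i(1+y)^{m-j}(1-y)^j$, with $0\leq i,j\leq m$ and $i+j$ even, form a basis of $\Hc_m$. Hence $\Hc$ is generated by
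\begin{align*}
a&=(1+x)(1+y),& b&=(1-x)(1-y) &&\text{in degree }1,\\
c&=(1+x)^2(1-y)^2,& d&=(1-x)^2(1+y)^2 &&\text{in degree }2.
\end{align*}
The elements $c-a^2$, $d-a^2$ and $ab-a^2$ lie in $\Jc_2$. Modulo these, $\Hc_m$ is spanned by $a^m$ and $b^m$. For $m\geq1$, no nontrivial combination of $a^m$ and $b^m$ vanishes at both $(0,0)$ and $(-1,-1)$. This proves (2).

Finally, $a=\Hod(E)$ and $a+b=2\,\Hod(\Pb^1)$. Together with (1), this realizes all four generators and proves (3).
\end{proof}

Let $s_m$ denote the Chern number of $m$-folds given by the $m$th power sum of the Chern roots.

\begin{lem}\label{lem:milnor}
For $3\leq m\leq n$ there is a virtual $m$-fold $Z_m$ such that:
\begin{enumerate}
\item the polynomials $P$, $T_r$ and $\Hod$ vanish on $Z_m$;
\item $s_m(Z_m)=-m(m+1)$;
\item every admissible function of $m$-folds vanishes on $Z_m$.
\end{enumerate}
\end{lem}

\begin{proof}
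Choose sections $g_1,g_2,g_3$ of $\Oc(1,1)$ on $\Pb^1\times\Pb^1$ without common zeros. Let
\[
M_1=\{g_1y_1+g_2y_2+g_3y_3=0\}\subset\Pb^1\times\Pb^1\times\Pb^{m-1}.
\]
For $q$ a power of $p$, let $M_q$ be the pullback of $M_1$ along the $q$th power map of the first factor. Let $M_0=\{v_0y_1+v_1y_2=0\}$, where $v_0,v_1$ are the coordinates of the second factor. Each $M_q$, including $M_0$, is a hypersurface of tridegree $(q,1,1)$ and the projectivization of a vector bundle on $\Pb^1\times\Pb^1$. Thus $Z_m=M_1-M_0$ satisfies (1).

Let $h_1,h_2,h_3$ be the hyperplane classes, and put $h=qh_1+h_2+h_3$. The total Chern class of $M_q$ is
\[
(1+h_1)^2(1+h_2)^2(1+h_3)^m/(1+h).
\]
Since $h_1^m=h_2^m=h_3^m=0$, we get $s_m(M_q)=-\int h^{m+1}=-qm(m+1)$. This gives (2).

Since $h_1^2=0$, every Chern number of $M_q$ is a polynomial in $q$ of degree at most one. So for admissible $\phi$,
\[
\phi(M_q)=\phi(M_0)+q\,\phi(Z_m).
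\]
The $M_q$ with $q\geq1$ are homeomorphic. Letting $q$ grow in the rational setting, and comparing $q=1$ with $q=p$ in the modular setting, proves (3).
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
In either setting of Definition~\ref{def:settings}, every admissible function $\phi$ of $n$-folds agrees with a linear combination of Betti numbers.
\end{thm}

\begin{proof}
It suffices to show that $\phi(Z)=0$ for every virtual $n$-fold $Z$ with $P(Z)=0$. By Proposition~\ref{prop:surfaces} and Lemma~\ref{lem:milnor}, $\phi$ vanishes on
\[
S\times Y\quad\text{and}\quad Z_m\times Y
\]
whenever $S$ is a virtual surface with $P(S)=0$ and $Y$ is a virtual variety of the complementary dimension. We subtract such products from $Z$ until all its invariants vanish. This preserves the condition $P(Z)=0$.

\emph{Crystalline torsion.} This step occurs only in the rational setting. By Recollection~\ref{rec:crys}(2), the polynomial $R=T_r(Z)/t^2$ satisfies $t^{2n-3}R(t^{-1})=R(t)$. It therefore vanishes at $t=-1$, so
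\[
T_r(Z)=(t^2+t^3)Q_r,\qquad\text{with}\quad t^{2n-4}Q_r(t^{-1})=Q_r(t).
\]
The Poincar\'e polynomials of the varieties $(\Pb^1)^a\times E^{n-2-a}$ form a basis of the polynomials with this symmetry. Hence $Q_r=P(Y_r)$ for a combination $Y_r$ of these varieties, none of which has crystalline torsion.

By Corollary~\ref{cor:independent}, there is a virtual surface $S_r$ with $P=0$, $T_r=t^2+t^3$, and $T_s=0$ for $s\neq r$. After subtracting the finite sum $\sum_rS_r\times Y_r$, we may assume that all $T_r(Z)$ vanish.

\emph{Hodge numbers.} As $P(Z)=0$, we have $\Hod(Z)\in\Jc_n$. By Lemma~\ref{lem:hodge}, it is the Hodge polynomial of a sum of products $S\times Y$, where $P(S)$ and all $T_r(S)$ vanish. By bilinearity, $P$ and all $T_r$ vanish on these products too. After subtracting them, we may assume in addition that $\Hod(Z)=0$.

\emph{Chern numbers.} The numbers $s_1(\Pb^1)=2$, $s_2(\Pb^2)=3$ and $s_m(Z_m)$, for $3\leq m\leq n$, are invertible in $\Lambda$. Consider the matrix of Chern numbers of the $n$-dimensional monomials in $\Pb^1,\Pb^2,Z_3,\dots,Z_n$. In the basis of monomial symmetric functions it is triangular, with products of these numbers on the diagonal \cite[\S 16]{MS}. So it is invertible, and $Z$ has the same Chern numbers as
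\[
Z'+\sum_{m=3}^nZ_m\times Y_m,\qquad Z'=\sum_j\nu_j\,(\Pb^1)^{n-2j}\times(\Pb^2)^j,
\]
for some virtual varieties $Y_m$ and scalars $\nu_j$. Since $\Hod(x,-1)$ depends only on Chern numbers, and vanishes on $Z$ and on the $Z_m$, we obtain
\[
\sum_j\nu_j(1-x)^{n-2j}(1-x+x^2)^j=0.
\]
The polynomials in this sum vanish to distinct orders at $x=1$, so all $\nu_j$ are zero. Thus $Z$ and $\sum_mZ_m\times Y_m$ have the same invariants, and $\phi(Z)=0$.
\end{proof}

In the rational setting, this is the implication $(2)\Rightarrow(3)$ of Theorem~\ref{thm:A}; the implications $(3)\Rightarrow(1)\Rightarrow(2)$ are clear. In the modular setting, it is the implication $(1)\Rightarrow(2)$ of Theorem~\ref{thm:B}. The converse rests on the canonical bundle formula for purely inseparable morphisms, for which see \cite{ekedahl}.

\begin{prop}\label{prop:c1}
Homeomorphic $n$-folds have the same $c_1^n$ modulo $p-1$. For a prime $\ell>n+1$, the reduction of $c_1^n$ modulo $\ell$ is not a combination of Betti numbers.
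\end{prop}

\begin{proof}
Let $f\colon X\to Y$ be a universal homeomorphism of $n$-folds. Factor the extension of function fields into steps of degree $p$, and normalize $Y$ in each intermediate field. After removing a closed subset of codimension at least two, each step $g\colon X'\to Y'$ is a morphism of smooth varieties, and $\Lc=\Omega_{X'/Y'}$ is a line bundle. The exact sequence
\[
0\to\Lc^p\to g^*\Omega_{Y'}\to\Omega_{X'}\to\Lc\to0
\]
gives $g^*\omega_{Y'}\cong\omega_{X'}\otimes\Lc^{p-1}$. It follows that $K_X-f^*K_Y\in(p-1)\Pic(X)$. As $\deg f$ is a power of $p$,
\[
c_1^n(X)\equiv\deg f\cdot c_1^n(Y)\equiv c_1^n(Y)\pmod{p-1}.
\]

For the second claim, note that $c_1^n=n!\,c_n$ on the varieties $(\Pb^1)^a\times E^{n-a}$. Their Poincar\'e polynomials span those of all $n$-folds over $\Fb_\ell$. So if $c_1^n$ were a combination of Betti numbers modulo $\ell$, it would equal $n!\,c_n$. But on $\Pb^2\times(\Pb^1)^{n-2}$ the difference is $3\cdot2^{n-3}\,n!$, which is prime to $\ell$.
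\end{proof}

\section{Realizations of the modified Grothendieck ring}\label{sect:K0}

Throughout this section, we assume that every $k$-variety admits a projective birational morphism from a smooth variety.

\begin{rec}[Realization homomorphisms]
Under this assumption, $K_0(\Var_k)$ is generated by classes of smooth projective varieties, by induction on dimension. By \cite[Theorem~A and \S 3]{ASS}, the Hodge polynomial, the de Rham polynomial and the isomorphism type of crystalline cohomology extend additively to $K_0(\Var_k)$. In particular, so do $P$, $T_r$ and $\Hod$, and the first two determine the de Rham polynomial.

The extension of $P$ is the virtual Poincar\'e polynomial, since the two agree on generators. By \cite{NS}, it vanishes on the ideal $I^\uh$ generated by the classes $[X]-[Y]$ for universal homeomorphisms $X\to Y$.
\end{rec}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
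Put $R=K_0(\Var_k)\otimes\Qb$. Let $N\subset R$ be the common kernel of $P$, $\Hod$ and all $T_r$. It is an ideal by the K\"unneth formulas. Put $J=N+I^\uh R$. We must show that $J=\ker P$, and we already know that $J\subset\ker P$.

Let $Z$ be a virtual $m$-fold with $P(Z)=0$. Its vector of invariants lies in the span of the vectors of the differences $X-Y$, with $X$ and $Y$ homeomorphic $m$-folds. Indeed, otherwise some numerical invariant would vanish on all these differences but not on $Z$, contrary to Theorem~\ref{thm:A}. Therefore $[Z]\in J$.

Every $m$-fold has the same Poincar\'e polynomial as a rational combination of the varieties $(\Pb^1)^a\times E^{m-a}$. Consequently, the $\Qb$-algebra $R/J$ is generated by
\[
\Lb=[\Pb^1]-1\qquad\text{and}\qquad e=\tfrac12\big([E]-[\Pb^1]\big).
\]
We have $P(e)=t$ and $P(\Lb)=t^2$. Since $\Lb=[\Pb^1\times\Pb^1]-[\Pb^2]$, the element $e^2-\Lb$ is the class of a virtual surface with $P=0$, so it lies in $J$. Thus $R/J$ is generated by $e$ alone, and $P\colon R/J\to\Qb[t]$ is an isomorphism.
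\end{proof}

\end{document}
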